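\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{exm}{Example}
\newtheorem{rk}{Remark}

\def\Z{{\mathbb Z}}

\title{Cobordism Rigidity for Almost All Free Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the even chords of almost every free knot diagram survive all cobordisms. If such a diagram has $n$ chords, then no cobordism removes more than $o(n)$ even chords, and a cobordant diagram without additional even chords reproduces all but $o(n)$ of them in their original arrangement. It follows that the number of cobordism classes of free knots with at most $n$ crossings is $n^{(1+o(1))n}$.
\end{abstract}

Manturov's theory of {\em parity} \cite{Parity} showed that a free knot can remember a whole diagram. An irreducibly odd diagram can be recovered by smoothings from any diagram equivalent to it, and the $sl(3)$ bracket of Kauffman and Manturov \cite{KM} gives results of the same kind for diagrams without short cycles. It is natural to ask how much of this {\em picture--valued} information is left when Reidemeister moves are replaced by {\em cobordisms}.

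Cobordisms of curves on surfaces were studied by Carter \cite{Carter} and Turaev \cite{Turaev}, whose obstructions use the homology of the ambient surface. A free knot has no such surface. The first non--slice free knots were detected in \cite{Cobordism} by an integer $L$ built from parity; see also \cite{IM} for a combinatorial version of cobordism. Fedoseev and Manturov \cite{FM,FM2} then turned to pictures. They stated that for {\em odd} diagrams sliceness and cobordism are decided by pairings of chords, and they extended their method to iteratively odd diagrams, with a weaker conclusion. Odd diagrams form an exponentially small fraction of all diagrams. In a typical diagram about half of the chords are even.

We show that a typical diagram reproduces this even half. Let $K^{ev}$ be the diagram formed by the even chords of $K$, and let $e(K)$ be their number.

\begin{thm}
\label{main}
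Almost all diagrams $K$ with $n$ chords have the following property. If $K'$ is any diagram cobordant to $K$, then
$$e(K')\ge e(K)-2n^{0.99},$$
and $K^{ev}$ and $(K')^{ev}$ have a common subdiagram with at least
$$e(K)-6\bigl(e(K')-e(K)\bigr)-18n^{0.99}$$
chords. For every fixed $\kappa>0$ the same holds for almost all diagrams with exactly $k$ odd chords, uniformly in the even integers $k$ with $\kappa n\le k\le(1-\kappa)n$.
\end{thm}

No condition is imposed on $K'$ or on the cobordism. In particular, a diagram which minimizes the number of even chords in the cobordism class of $K$ has the same even part as $K$, up to $o(n)$ chords.

There are $(2n-1)!!=n^{(1+o(1))n}$ diagrams with $n$ chords. Cobordism does not lower this rate of growth.

\begin{thm}
\label{growth}
The number of cobordism classes of free knots having a diagram with at most $n$ crossings is $n^{(1+o(1))n}$. For almost all diagrams with $n$ crossings, every cobordant diagram has at least $(\frac12-o(1))n$ crossings.
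\end{thm}

These theorems do not solve the general sliceness problem. Our method does not follow individual odd chords, it gives nothing for diagrams whose chords are all even, and it does not estimate the slice genus. \\

We now fix the definitions. A {\em diagram} with $n$ chords is a partition into pairs $\{z,\bar z\}$ of the points $1,\dots,2n$, placed in this order on a circle. The distance between two points is the number of steps along the shorter arc. ``Almost all'' means a proportion tending to $1$ as $n\to\infty$. A {\em subdiagram} is obtained by erasing chords, and subdiagrams are compared up to homeomorphisms of the circle.

Colour the points $1,3,5,\dots$ black and the others white. A chord is {\em even} if its ends have different colours, that is, if it is linked with an even number of chords. Otherwise it is {\em odd}. An {\em even end} is an end of an even chord, and similarly for odd ends.

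A cobordism is a map in general position of an annulus onto a 2-complex with double lines, triple points and cusps \cite{Cobordism,FM}. We only need the preimage of its double lines.

\begin{dfn}
A {\em cobordism} between $K$ and $K'$ consists of an annulus $F$ with boundary circles $C,C'$, a proper immersion in general position of a compact 1-manifold $\Gamma$ in $F$, and an involution $x\mapsto\bar x$ of $\Gamma$ with finitely many fixed points ({\em cusps}), such that:
\begin{enumerate}
\item The involution on $\partial\Gamma$ gives the diagram $K$ on $C$ and the diagram $K'$ on $C'$;
\item The crossings of the immersion are divided into triples $P_1,P_2,P_3$ ({\em triple points}). The two preimages of $P_i$ can be denoted by $x_{ij}$, $j\ne i$, so that $\bar x_{ij}=x_{ji}$.
\end{enumerate}
\end{dfn}

The components of $\Gamma$ are called {\em curves}; each is an arc or is closed. The branches through $x_{ij}$ and $x_{ji}$ form the {\em line} $ij$ of the triple point. A point of $\Gamma$ is {\em regular} if it is neither a cusp nor a preimage of a crossing. A diagram is {\em slice} if it is cobordant to the diagram without chords.

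The proofs in \cite{FM,FM2} rest on a smoothing lemma: interior double lines can be removed by cutting along them and regluing, without creating genus. We do not use that lemma, for the following reason.

\begin{exm}
\label{ex}
On a sphere draw a triangle with vertices $v_1,v_2,v_3$ and attach a small exterior loop $\ell_i$ at $v_i$. Let $e_i$ be the side opposite to $v_i$. This gives one closed curve, which runs through $\ell_1,e_3,\ell_2,e_1,\ell_3,e_2$. Identify $\ell_i$ with $e_i$, preserving the direction of the curve. We obtain a complex with one double line and one triple point $\{v_1,v_2,v_3\}$.

The faces are three monogons, the triangle $e_1e_2e_3$, and the exterior hexagon $e_2\ell_1^{-1}e_3\ell_2^{-1}e_1\ell_3^{-1}$. The double line has two smoothings. The first glues the monogons to the triangle and the hexagon to itself, and gives a sphere and a torus. The second caps the sides $e_i$ of the hexagon by the monogons and glues the remaining sides to the triangle. It gives the torus made of the triangles $e_1e_2e_3$ and $e_1^{-1}e_2^{-1}e_3^{-1}$. After a hole is made in the hexagon, we have a spanning disc both of whose smoothings create genus.
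\end{exm}

\begin{rk}
The curve in Example \ref{ex} is paired with itself, which is allowed in a spanning complex. So the smoothing lemma, as stated in the preprint versions of \cite{FM,FM2}, fails for spanning complexes. The difficulty is the classical one in Dehn's lemma: a double line may pass through a triple point more than once. We do not know whether the criterion for odd knots is affected.
\end{rk}

Our plan is to leave the cobordism unchanged and to label its curves in three stages. The first label is the Gaussian parity. The second is dihedral and comes from Manturov's construction of $L$ \cite{Cobordism}. The third lies in a group ring and has the form of the Magnus embedding into a wreath product \cite{Magnus}. For a typical diagram these labels tell almost all even chords apart, so the double lines starting at these chords must reach the other boundary. A mod $2$ triple linking argument then shows that they arrive in the same order.

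This scheme is modelled on towers of coverings \cite{Papa,Turaev}. Related indices were used for free braids by Manturov and Nikonov \cite{MN}, and the use of wreath products for free knots was suggested in \cite{FreeGroup}. \\

We first define the labels on a diagram $K$. For a point $z$ let $\eta(z)\in\Z_2$ be the number of even ends $y<z$. Put
$$D_\infty=\langle s_0,s_1\mid s_0^2=s_1^2=1\rangle$$
and attach to each odd end $y$ the letter $s_{\eta(\bar y)}$. Let $h(z)$ be the ordered product of the letters at the odd ends $y<z$, and let $\mu$ be the product of all the letters. The number of odd ends is even, so $\mu$ is a power of $s_0s_1$ and generates a normal subgroup. Put
$$Q=D_\infty/\langle\mu\rangle,\qquad \Lambda=\Z_2[Q].$$
From now on $h$ takes values in $Q$. The {\em weight} of an element of $\Lambda$ is the size of its support.

\begin{dfn}
For an even end $z$ put
$$g_z=h(z)h(\bar z)^{-1}\in Q,\qquad N(z)=\sum_{y<z}g_y,\qquad \delta_z=N(z)+g_zN(\bar z)\in\Lambda,$$
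where the sum is over even ends. Let $m\in\Lambda$ be the sum of $g_y$ over all even ends. For $q\in Q$ let $V(q)$ be the $\Z_2$-span of $1,q,m,qm$.
\end{dfn}

In the next three lemmas a cobordism between $K$ and $K'$ is fixed. The objects $Q,\Lambda,m$ always refer to $K$. The first lemma is due to Manturov \cite{Cobordism}; we include its proof.

\begin{lm}
\label{parity}
The curves can be divided into even and odd ones so that paired curves have the same parity, every curve with a cusp is even, and every triple point has one or three even lines. On $C$ and $C'$ this parity agrees with the parity of chords.
\end{lm}

\begin{proof}
Since $\Gamma$ has an even number of ends on $C$, the regions of its complement have a checkerboard shading. Orient $F$, and direct $\Gamma$ at each regular point so that the shaded region is on the left. This direction is reversed at each crossing and is unchanged at a cusp.

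Call a regular point $x$ even if the involution reverses the direction near $x$. The points $x$ and $\bar x$ pass through crossings simultaneously, so parity is constant along a curve. Near a cusp the involution is a reflection, so the curve is even.

At $P_i$ one branch is directed towards the crossing from both sides, and the other is directed away from it. Put $\varepsilon_{ij}=1$ in the first case and $\varepsilon_{ij}=0$ in the second. The six numbers $\varepsilon_{ij}$ add up to $3$, and the line $ij$ is even exactly when $\varepsilon_{ij}\ne\varepsilon_{ji}$. Hence the number of even lines is odd.

Finally, along a boundary circle the ends of $\Gamma$ are directed inwards and outwards alternately. This gives the last statement.
\end{proof}

\begin{lm}
\label{labels}
One can assign to every even curve $\gamma$ labels $g(\gamma)\in Q$ and $\delta(\gamma)\in\Lambda/V(g(\gamma))$ with the following properties.
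\begin{enumerate}
\item If $\gamma$ has an end $z$ on $C$, then $g(\gamma)=g_z$ and $\delta(\gamma)$ is represented by $\delta_z$.
\item We have $g(\bar\gamma)=g(\gamma)^{-1}$. At a triple point with three even lines, the labels of the curves through the points $x_{ij}$ satisfy
$$g_{13}=g_{12}g_{23},\qquad \delta_{13}=\delta_{12}+g_{12}\delta_{23}$$
for suitable representatives $\delta_{ij}$.
\item If $\gamma$ is closed and $g(\gamma)m\ne m$, then $\gamma$ is zero in $H_1(F;\Z_2)$.
\end{enumerate}
\end{lm}

\begin{proof}
Take a base point on $C$ between $2n$ and $1$. The even curves have an even number of ends on $C$. So $\eta$ extends to a $\Z_2$-valued function on their complement which changes exactly when an even curve is crossed. Attach to each regular point $x$ of an odd curve the letter $s_{\eta(\bar x)}$.

This letter can change only at a triple point. Suppose that the lines $12$ and $13$ are odd and the line $23$ is even. No even curve passes through $P_1$. Hence the odd branches at $P_2$ and $P_3$ keep their letters, and both carry the letter $s_{\eta(P_1)}$. Both branches at $P_1$ change their letters. Going round $P_1$ we therefore read a word $s_is_js_{i+1}s_{j+1}$, with indices mod $2$, and this word is trivial for all $i,j$.

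It follows that the product of the letters met by a path depends only on its homotopy class with fixed ends. Loops at the base point give powers of $\mu$. Thus $h$ extends to a locally constant $Q$-valued function on the complement of the odd curves.

For a regular point $x$ of an even curve put $g(x)=h(x)h(\bar x)^{-1}$. When $x$ crosses an odd curve, so does $\bar x$, and we have just seen that they meet the same letter. Hence $g$ is constant along the curve. The assertions about $g$ follow from this formula.

Now pass to the universal cover of $F$. Extend $N$ to the complement of the lifted even curves by the rule that crossing a lift of $\gamma$ adds $g(\gamma)$. This is consistent because $g$ is constant along curves. The generating deck transformation adds $m$ to $N$.

Let $x$ be a regular point of an even curve with label $g$. Choose lifts of $x$ and $\bar x$ and a side of the curve at each of them. Evaluate $N$ on the chosen sides and put
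$$\delta(x)=N(x)+gN(\bar x).$$
Changing the sides adds $g$ or $gg^{-1}=1$, and changing the lifts adds multiples of $m$ and $gm$. So $\delta(x)$ is well defined modulo $V(g)$.

Move $x$ along the curve, carrying the lifts and the sides continuously. The two terms can change only at a triple point with three even lines. If $x$ passes through $x_{12}$, the first term changes by $g_{13}$ and the second by $g_{12}g_{23}=g_{13}$. Hence $\delta(x)$ stays constant as an element of $\Lambda$. This defines $\delta(\gamma)$ and proves (1).

At a triple point with three even lines choose one half of each line. These halves determine a quadrant at each $P_i$. Let $N_i$ be the value of $N$ on a lift of that quadrant. The representatives $\delta_{ij}=N_i+g_{ij}N_j$ satisfy (2).

Finally, let $x$ travel once round a closed curve $\gamma$. Then $\bar x$ travels once round $\bar\gamma$, and the chosen sides return to themselves because $F$ is orientable. If the two winding numbers are $d$ and $d'$, the constancy of $\delta$ gives $dm+d'gm=0$. For odd $d$ this implies $m=0$ or $gm=m$, and in both cases $gm=m$. This proves (3).
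\end{proof}

For an even end $a$ of $K$ denote by $\gamma_a$ the arc starting at $a$. Given two even ends $a,b$, put $S(a,b)=V(g_a)+V(g_b)$ and consider two families of even curves:
\begin{align*}
{\cal B}(a,b)&=\{\gamma:\ g(\gamma)=g_b,\quad \delta(\gamma)\equiv\delta_b \bmod S(a,b)\},\\
{\cal C}(a,b)&=\{\gamma:\ g(\gamma)=g_a^{-1}g_b,\quad g_a\delta(\gamma)\equiv\delta_a+\delta_b \bmod S(a,b)\}.
\end{align*}
The second family is well defined because $g_aV(g_a^{-1}g_b)\subset S(a,b)$.

\begin{lm}
\label{order}
Suppose that $qm\ne m$ for all $q\ne1$ in $Q$, and let $g_a\ne g_b$, $g_b\ne1$. If $\gamma_b$ is the only arc in ${\cal B}(a,b)$ and there are no arcs in ${\cal C}(a,b)$, then $\gamma_a$ and $\gamma_b$ cross an even number of times.
\end{lm}

\begin{proof}
Write ${\cal B},{\cal C}$ for the two families. Comparing the labels $g$, we see that $\gamma_a\notin{\cal B}$ and $\bar\gamma_a\notin{\cal C}$.

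Consider a passage of $\gamma_a$ through a crossing, and denote it by $x_{12}$. By Lemma \ref{parity} the lines $13$ and $23$ have the same parity. If they are even, Lemma \ref{labels}(2) shows that the curve through $x_{13}$ lies in ${\cal B}$ exactly when the curve through $x_{23}$ lies in ${\cal C}$. Therefore $\gamma_a$ meets ${\cal B}$ as many times as $\bar\gamma_a$ meets ${\cal C}$.

All the curves of ${\cal B}$ and ${\cal C}$ other than $\gamma_b$ are closed and have $g\ne1$. By Lemma \ref{labels}(3) each of them meets any arc an even number of times. The lemma follows.
\end{proof}

To apply Lemma \ref{order} we need the labels of $K$ to have few coincidences. Put
$$\rho=\lceil n^{0.01}\rceil,\qquad \theta=n^{0.99}.$$
The {\em type} of an even chord $\{z,\bar z\}$, and of each of its ends, is the set $\{g_z,g_z^{-1}\}$. A {\em short circuit} is a cyclic sequence of at most four distinct even chords $\{z_i,\bar z_i\}$ in which each $\bar z_i$ is at distance at most $7\rho$ from $z_{i+1}$. A single chord may form a short circuit.

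A {\em test function} is a map $t\colon\{1,\dots,2n\}\to\Lambda$ with three properties: its values are supported on a common set of at most $14$ elements of $Q$; the circle splits into at most $8$ arcs on which $t$ is constant; and $t$ is a non-zero constant on some $\rho$ cyclically consecutive points.

\begin{dfn}
A diagram is {\em generic} if:
\begin{enumerate}
\item[(G1)] For every test function $t$ the sum $\sum_z t(z)g_z$ over the even ends has weight greater than $6$;
\item[(G2)] At most $\theta$ chords belong to short circuits;
\item[(G3)] There are at most $\theta$ chords of each type, and at most $\theta$ pairs of ends which belong to different chords, have the same type and lie at distance at most $\rho$.
\end{enumerate}
An even chord, and each of its ends, is {\em good} if the chord belongs to no short circuit and its type is not $\{1\}$.
\end{dfn}

Let ${\cal N}\subset\Lambda$ consist of the elements $u+vm$ with $u$ and $v$ of weight at most $6$. It contains every subspace $qS(a,b)+q_1S(a_1,b_1)$ with $q,q_1\in Q$.

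\begin{lm}
\label{separation}
Let $K$ be generic. Then $qm\ne m$ for all $q\ne1$, and the following statements hold.
\begin{enumerate}
\item If $a$ is good and $z\ne a$ is an even end with $g_z=g_a$, then $\delta_a+\delta_z\notin{\cal N}$.
\item If $a,b$ are good ends of different chords and $z$ is an even end with $g_z=g_a^{-1}g_b$, then $\delta_a+\delta_b+g_a\delta_z\notin{\cal N}$.
\item If $a,b,a_1,b_1$ are good ends of four different chords and $g_a^{-1}g_b=g_{a_1}^{-1}g_{b_1}$, then
$$g_a^{-1}(\delta_a+\delta_b)+g_{a_1}^{-1}(\delta_{a_1}+\delta_{b_1})\notin{\cal N}.$$
\end{enumerate}
\end{lm}

\begin{proof}
The first claim is (G1) for the constant function $1+q$.

Each of the three expressions has the form $\sum_j q_jN(z_j)$ with at most eight terms and $q_j\in Q$. The conditions on the labels $g$ give $\sum_jq_j=0$ in $\Lambda$. Call one of the points $z_j$ {\em exposed} if its total coefficient is non-zero and all the other points involved are at distance greater than $\rho$ from it.

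Suppose that there is an exposed point and that the expression equals $u+vm\in{\cal N}$. Then
$$\sum_z t(z)g_z=u,\qquad\text{where}\quad t(z)=v+\sum_{j:\,z_j>z}q_j.$$
Since $\sum_j q_j=0$, the function $t$ has no jump between $2n$ and $1$. Its values on the two sides of the exposed point differ, so one of them is non-zero. Thus $t$ is a test function, contrary to (G1).

It remains to find an exposed point. Group the ends of the chords involved into clusters by joining ends at distance at most $\rho$. A cluster has diameter at most $7\rho$. Consider the graph whose vertices are the clusters and whose edges are the chords. A cycle in this graph gives a short circuit, so no good chord lies on a cycle. At most one of the chords is not good. Hence the graph is a forest with at least one edge, together with at most one loop. It has a vertex of degree one, which is a cluster consisting of a single end. If the ends named in the statement belong to different chords, that end has a group element as its coefficient and is exposed.

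Two cases are left. If $z=\bar a$ in (1), the expression is $(1+g_a)(N(a)+N(\bar a))$, and $a$ is exposed because $g_a\ne1$. If $z$ lies on the chord of $a$ or of $b$ in (2), the graph is a forest with two edges. Each edge has an end of degree one, and we take such an end of the chord not containing $z$.
\end{proof}

\begin{lm}
\label{random}
Fix $\kappa>0$. Almost all diagrams with $n$ chords, exactly $k$ of them odd, are generic, uniformly in the even integers $k$ with $\kappa n\le k\le(1-\kappa)n$.
\end{lm}

\begin{proof}
A uniformly random diagram with $k$ odd chords can be built in three steps. First we choose $k$ black and $k$ white points to be the odd ends. Then we match the odd ends within each colour. Finally we choose a bijection between the remaining $n-k$ black and $n-k$ white points. All choices are uniform. Below, $n$ is large and all constants depend only on $\kappa$.

\smallskip
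{\em Step 1.} The {\em kind} of a point $z$ records its colour, whether it is an odd end, and the parity of the number of odd ends before it. There are eight kinds, and the kind determines $\eta(z)$. We claim that for some $c>0$, with probability $1-o(1)$,
\begin{equation}
\label{kinds}
\text{every arc of $l\ge\rho$ points contains at least $cl$ points of each kind.}
\end{equation}

Suppose first that the points are declared odd ends independently with probability $k/n$. Whatever happened earlier, a block of three consecutive points contains a point of a given kind with probability at least $\kappa^3$. Indeed, one of its last two points has the required colour, and the first point can adjust the parity. By Chernoff's inequality and a union bound, (\ref{kinds}) fails with probability $e^{-\Omega(\rho)}$. Our distribution is obtained by conditioning on the two counts being $k$, an event of probability at least $(n+1)^{-2}$. This proves the claim. Fix an outcome satisfying (\ref{kinds}).

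\smallskip
{\em Step 2.} We claim that, with probability $1-o(1)$,
\begin{equation}
\label{fibres}
|Q|\le2n,\quad\text{and $h$ takes each value on at most $n^{0.92}$ even ends.}
\end{equation}

The Cayley graph of $D_\infty$ is the line $\Z$, with the edge $[j,j+1]$ marked by $s_{j\bmod2}$. The word of $K$ is a walk on this line. Its step at an odd end $y$ is
$$\sigma(y)=(-1)^{y-1+\eta(y)+\eta(\bar y)}=\sigma(\bar y).$$
Put $L=\sum_y\sigma(y)$. Left multiplication by $\mu$ is the translation by $L$, so $|Q|=|L|\le 2n$ when $L\ne0$. Let $J$ be the set of points on the shorter arc between two even ends, and let $D$ be the sum of $\sigma$ over the odd ends in $J$. The two even ends have the same value of $h$ exactly when $L$ divides $D$.

Assume that $|J|\ge\sqrt n$ and put $r=\lfloor n^{0.4}\rfloor$. By (\ref{kinds}) we can fix $r$ pairs inside $J$ and $r$ pairs outside $J$, all disjoint, each consisting of two black odd ends with different values of $\eta$. The probability that two of these $4r$ points are matched to each other is $O(r^2/n)=O(n^{-0.2})$. Condition on this not happening.

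Call a pair {\em active} if its two partners lie outside $J$ and have different values of $\eta$. The complement of $J$ has at least $n$ points. So, when the partners are revealed one by one, each pair is active with conditional probability bounded away from zero. With probability $1-e^{-\Omega(r)}$ there are therefore $\Omega(r)$ active pairs both inside and outside $J$.

Exchanging the two partners of a pair preserves the distribution and the set of active pairs. For an active pair the two chords have the same sign $\sigma$, and the exchange reverses it. Thus, given everything except these exchanges, the active pairs carry independent uniform signs. Each contributes $\pm4$ to $L$. An inner pair contributes $\pm2$ to $D$, and an outer pair contributes nothing to $D$.

A sum of $M$ independent uniform signs takes any given value with probability at most $M^{-1/2}$. Hence the events $D=0$ and $L=0$ have probability $O(n^{-0.2})$. Now fix the inner signs with $D\ne0$. The integer $D$ has $n^{o(1)}$ divisors, and the outer signs make $L$ equal to any one of them with probability $O(n^{-0.2})$. Altogether $L$ divides $D$ with probability at most $n^{-0.2+o(1)}$.

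There are $O(n^{1.5})$ pairs of ends with $|J|<\sqrt n$. So the expected number of ordered pairs of even ends with equal $h$ is at most $n^{1.8+o(1)}$. By Markov's inequality this number is at most $n^{1.84}$ with probability $1-o(1)$, and (\ref{fibres}) follows. Fix an outcome satisfying (\ref{fibres}). The group $Q$ and the function $h$ are now fixed.

\smallskip
{\em Step 3.} There are $O((n\rho)^l)$ possible positions for a short circuit of $l$ chords, and each occurs with probability $O(n^{-l})$. So the expected number of short circuits is $O(\rho^4)$, and (G2) holds with probability $1-o(1)$.

Take two even ends and reveal their partners one after the other. By (\ref{fibres}), the probability that the ends belong to different chords of the same type is $O(n^{-0.08})$. The expected number of such pairs is thus $O(n^{1.92})$, and the expected number of those at distance at most $\rho$ is $O(n^{0.93})$. With probability $1-o(1)$ these numbers are at most $n^{1.96}$ and $\theta$ respectively. This gives (G3).

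For (G1), fix a test function $t$ with values supported on $Y\subset Q$, $|Y|\le14$, and fix $u\in\Lambda$. We shall prove that
\begin{equation}
\label{small}
\Pr\Bigl(\sum_zt(z)g_z=u\Bigr)\le e^{-\Omega(\rho)}.
\end{equation}
Since $|Q|\le2n$, there are only polynomially many test functions and elements $u$ of weight at most $6$. So (\ref{small}) and a union bound will give (G1).

Let $R\subset Q$ be the cyclic subgroup generated by $s_0s_1$. We have $h(z)\in R$ when the number of odd ends before $z$ is even. Put $p=\lfloor c\rho\rfloor$. There are $p$ disjoint pairs $(z_i,y_i)$ of black even ends with $h(z_i),h(y_i)\in R$ and
$$A_i=t(z_i)h(z_i)+t(y_i)h(y_i)\ne0.$$
Indeed, by (\ref{kinds}) we can take the points $z_i$ in an arc where $t\ne0$. The equality $A_i=0$ leaves at most $14$ values for $h(y_i)$, so by (\ref{fibres}) it excludes only $o(n)$ of the at least $2cn$ candidates for $y_i$.

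Let $w_i,w_i'$ be the partners of $z_i,y_i$. Exchanging them adds
$$\Delta_i=\Phi_i(w_i)+\Phi_i(w_i')$$
to the sum in (\ref{small}), where
$$\Phi_i(w)=A_ih(w)^{-1}+t(w)h(w)\bigl(h(z_i)^{-1}+h(y_i)^{-1}\bigr).$$
These exchanges preserve the distribution and the elements $\Delta_i$. Hence, given the unordered pairs $\{w_i,w_i'\}$ and all the other chords, the sum is uniformly distributed on a coset of the span of $\Delta_1,\dots,\Delta_p$. It is enough to show that this span has dimension $\Omega(p)$ with probability $1-e^{-\Omega(p)}$.

Reveal $w_1',w_1,w_2',w_2,\dots$ in this order. Fix $q$ in the support of $A_i$. If $h(w)\in R$, then $qh(w)^{-1}$ belongs to the support of $\Phi_i(w)$ unless it also occurs in the second summand. Since $R$ is abelian, that would give
$$q=q'h(z_i)^{-1}h(w)^2\qquad\text{or}\qquad q=q'h(y_i)^{-1}h(w)^2$$
for some $q'\in Y$. Squaring in a cyclic group is at most two-to-one, so this happens for at most $56$ values of $h(w)$.

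The supports of $\Delta_1,\dots,\Delta_{i-1}$ and $\Phi_i(w_i')$ contain $O(\rho)$ elements in all. Consequently, if $h(w_i)$ lies in $R$ and avoids a known set of $O(\rho)$ values, then the support of $\Delta_i$ contains an element absent from the earlier supports. By (\ref{fibres}) the forbidden values account for $O(n^{0.93})$ points. By (\ref{kinds}) at least $2cn$ white even ends have $h\in R$, and at most $2p$ of them have been used. So each $\Delta_i$ is linearly independent of its predecessors with conditional probability at least $c$. Chernoff's inequality now gives the required dimension. This proves (\ref{small}) and the lemma.
\end{proof}

We can now prove Theorem \ref{main}.

In a uniformly random diagram a given point is an odd end with probability $(n-1)/(2n-1)$, and these events have pairwise covariances $O(1/n)$. By Chebyshev's inequality almost all diagrams have $(\frac12+o(1))n$ odd chords. In view of Lemma \ref{random}, it suffices to prove the two estimates for a generic $K$.

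Fix a cobordism from $K$ to $K'$, and write $e=e(K)$, $e'=e(K')$. By (G2) and (G3) the number $G$ of good chords is at least $e-2\theta$.

Let $a$ be a good end. If the other end $z$ of $\gamma_a$ were on $C$, Lemma \ref{labels}(1) would give $g_z=g_a$ and $\delta_a+\delta_z\in V(g_a)\subset{\cal N}$, contrary to Lemma \ref{separation}(1). So $\gamma_a$ ends at a point $a'\in C'$. The paired arc joins $\bar a$ to the partner of $a'$. Thus the good chords are sent injectively to even chords of $K'$, and
$$e'\ge G\ge e-2\theta.$$
This is the first estimate. Let $E$ be the set of the other $2(e'-G)$ even ends of $K'$.

Consider an ordered pair $(a,b)$ of good ends of different types. By Lemma \ref{separation}(1,2), the only end of ${\cal B}(a,b)$ on $C$ is $b$, and ${\cal C}(a,b)$ has no ends on $C$. Hence every arc of these families other than $\gamma_b$ has both of its ends in $E$. Say that $z\in E$ {\em spoils} $(a,b)$ if it is an end of such an arc. If the pair is not spoiled, then $\gamma_a$ and $\gamma_b$ cross an even number of times by Lemma \ref{order}.

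The pairs spoiled by one point $z$ are very restricted. If $z$ is an end of both ${\cal B}(a,b)$ and ${\cal B}(a_1,b_1)$, then $g_b=g_{b_1}$ and $\delta_b+\delta_{b_1}\in{\cal N}$. So $b=b_1$ by Lemma \ref{separation}(1). If $z$ is an end of both ${\cal C}(a,b)$ and ${\cal C}(a_1,b_1)$, then $g_a^{-1}g_b=g_{a_1}^{-1}g_{b_1}$ and
$$g_a^{-1}(\delta_a+\delta_b)+g_{a_1}^{-1}(\delta_{a_1}+\delta_{b_1})\in{\cal N}.$$
By Lemma \ref{separation}(3) the two pairs then involve a common chord. Therefore all the pairs spoiled by $z$ disappear when at most three good chords are discarded. Do this for every $z\in E$. At least $G-6(e'-G)$ chords remain, and any two of their arcs having different types cross an even number of times.

Orient $C$ and $C'$ in parallel. We claim that three arcs from $C$ to $C'$ with pairwise even crossing numbers meet the two circles in the same cyclic order. Lift them to the strip ${\mathbb R}\times[0,1]$ of period $1$, with ends $(u_i,0)$ and $(u_i',1)$. The crossing number of the $i$-th and $j$-th arcs is congruent mod $2$ to $\lfloor u_i-u_j\rfloor-\lfloor u_i'-u_j'\rfloor$. The sum
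$$\lfloor u_1-u_2\rfloor+\lfloor u_2-u_3\rfloor+\lfloor u_3-u_1\rfloor$$
equals $-1$ for one cyclic order and $-2$ for the other. This proves the claim.

If no chords remain, the second estimate follows from the count below. Otherwise choose a remaining end $x_0$ and discard all the chords of its type; there are at most $\theta$ of them. List the other remaining ends as $x_1,\dots,x_M$ in their order along $C$ starting from $x_0$. By the claim, if $i<j$ and $x_i,x_j$ have different types, then $x_i'$ precedes $x_j'$ when $C'$ is read from $x_0'$.

Finally, discard every chord having an end $x_j$, $j\ge2$, of the same type as $x_{j-1}$. At most $2n/\rho\le2\theta$ consecutive pairs are at distance greater than $\rho$. The closer pairs belong to different chords, since the chords are good, and by (G3) at most $\theta$ of them have equal types. So we lose at most $3\theta$ chords. If $x_i,x_j$ with $i<j$ survive and have the same type, then $x_{j-1}$ has a different type and lies strictly between them. Hence $x_i'$ precedes $x_{j-1}'$, which precedes $x_j'$.

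The surviving ends thus appear on $C$ and $C'$ in the same order. They form a common subdiagram of $K^{ev}$ and $(K')^{ev}$ with at least
$$G-6(e'-G)-4\theta\ \ge\ e-6(e'-e)-18\theta$$
chords. This completes the proof of Theorem \ref{main}. \\

It remains to deduce Theorem \ref{growth}. Its second statement follows from Theorem \ref{main}, because almost all diagrams have $(\frac12+o(1))n$ even chords. The upper bound in the first statement is the number of all diagrams with at most $n$ chords.

For the lower bound fix $0<\kappa<\frac12$ and let $k$ be the least even integer with $k\ge\kappa n$. The number of diagrams with $n$ chords, exactly $k$ of them odd, is
$$\binom nk^2\bigl((k-1)!!\bigr)^2(n-k)!\ \ge\ (n-1)!.$$
For large $n$ at least half of them are generic. Let $K$ be a generic one, and let $K'$ be a cobordant diagram with the same $n$ and $k$. By Theorem \ref{main} they have a common subdiagram with at least $n-k-18\theta$ chords.

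There are at most $2^n$ ways to choose this subdiagram in $K$, and at most $4n\cdot2^{2n}$ ways to place it on the points of $K'$. The other chords of $K'$ can be chosen in at most $(2n)^{k+18\theta}$ ways. So the class of $K$ contains at most $n^{(\kappa+o(1))n}$ of our diagrams, and there are at least $n^{(1-\kappa-o(1))n}$ classes. Since $\kappa$ is arbitrary, Theorem \ref{growth} follows.

\begin{rk}
Theorem \ref{main} also gives a picture--valued obstruction to sliceness. If a connected sum $K\#K'$ is slice, then attaching a band to the spanning disc along the two connecting arcs gives a cobordism between $K$ and $K'$. So a generic $K$ can be cancelled only by a diagram with at least $e(K)-o(n)$ even chords. If that diagram has at most $e(K)+o(n)$ even chords, its even part must copy that of $K$ up to $o(n)$ chords.
\end{rk}

\end{document}
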